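\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,epigraph,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Social}{C(\mathcal{D},\bm{p})}

\begin{document}

\title{A Portrait of the People: Voting between Two \\
Representative Candidates Has Distortion $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that voters are embedded in a metric space, that two candidates are
sampled independently from among them, and that a majority vote picks the
winner. The distortion of this election is the average distance from the voters
to the winner, divided by their average distance to the better of the two
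candidates. Cheng, Dughmi, and Kempe (EC 2017) placed the worst-case expected
distortion between $\frac32$ and $2-\frac1{652}$, and conjectured that the lower
bound is the truth.

We prove their conjecture: the expected distortion is at most $\frac32$ for every
metric, every population, and every way of breaking ties. We also show that the
worst case is essentially unique. If the expected distortion is close to
$\frac32$, then half of the population is concentrated near one point, and almost
all other distances are nearly equal. Consequently, in a normed space of any
fixed dimension, the distortion is bounded away from $\frac32$.
\end{abstract}

\section{Introduction}

\epigraph{\it ``It should be in miniature an exact portrait of the people at
large.''}{--- \textup{John Adams, on a representative assembly}}

Adams asked that those who govern resemble those who are governed. A literal way
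to achieve this is to draw the candidates for office at random from the
electorate. Even then, a vote may select the wrong one: ballots record which
candidate a voter prefers but not by how much, so a nearly indifferent majority
can overrule a minority with a great deal at stake. This leads to the following
question:

\begin{quote}
When the candidates are a random sample of the voters, how much welfare can a
majority vote lose?
\end{quote}

The metric preference model makes the question precise. Voters and candidates are
points of a metric space, each voter prefers closer candidates, and a candidate's
social cost is his average distance to the voters. When two candidates are placed
adversarially, the majority's choice can cost three times as much as his opponent
\cite{ABP15}. Cheng, Dughmi, and Kempe \cite{CDK17} showed that sampling the
candidates from the voters brings this ratio, the \emph{distortion}, below 2 in
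expectation. The worst population they found is the following.

\begin{example}[\cite{CDK17}] \label{ex:lower}
A bloc comprising a $\frac{1-\eps}{2}$ fraction of the voters occupies a single
location. The other voters are divided equally among $n\ge2$ locations, at
distance $1$ from the bloc and $1-\eps$ from one another. A candidate from outside
the bloc defeats one from the bloc, since all voters outside the bloc support him.
As $\eps\to0$, the two costs tend to $1-\frac1{2n}$ and $\frac12$, and the
probability of such an election tends to $\frac12$. All other elections are
between candidates of equal cost. The expected distortion therefore tends to
$\frac32-\frac1{2n}$.
\end{example}

They conjectured that no population has expected distortion above $\frac32$. The
purpose of this article is to prove the conjecture, and to show that every
population which comes close to the bound resembles Example~\ref{ex:lower}.

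\subsection*{The Model}
An instance consists of a finite metric space $\mathcal D$ with distance function
$d$, and a distribution $\bm p$ of voters over its points. Two candidates are
drawn i.i.d.~from $\bm p$, and each voter votes for the closer one. We write
$\Social$ for the expected ratio between the social cost of the winner and the
smaller of the two social costs. (In the notation of \cite{CDK17}, this is
$C(\mathcal D,\bm p,\bm p)$.)

\subsection*{Our Results}
Our main result, proved in Section~\ref{sec:tight}, is that
\[
\sup_{\mathcal D,\bm p}\ \Social \;=\; \frac32 .
\]
The best previous upper bound that we are aware of is $2-\frac1{652}$
\cite{CDK17}. When the candidates are i.i.d.~from a distribution unrelated to the
voters, the tight bound is 2 \cite{CDK17}. Representativeness thus removes exactly
half of the worst-case excess over the optimum.

The proof divides the population by social cost into a better and a worse half.
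An elementary estimate shows that elections involving the better half contribute
at most $\frac12$ to the excess. Example~\ref{ex:lower} uses up this allowance
completely, so elections within the worse half must be paid for entirely out of
the slack in that estimate. Most of the work goes into a charging argument which
shows that there is always enough slack.

\smallskip

In Section~\ref{sec:structure}, we examine when the charging argument is nearly
tight. If $\Social\ge\frac32-\eps$, then up to an average relative error of
$O(\eps^{1/5})$, the better half is a single point and all other distances are
equal. Cheng et al.~observed these two features in their constructions, and left
open whether they are necessary. As an application, the worst-case distortion in
$k$-dimensional Euclidean space is strictly below $\frac32$ for each $k$, although
it converges to $\frac32$ as $k$ grows.

\subsection*{Related Work}
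Distortion was introduced by Procaccia and Rosenschein \cite{PR06}, and studied
for metric preferences by Anshelevich et al.~\cite{ABP15}; see \cite{AFSV21} for a
survey. With arbitrarily many adversarial candidates, the best deterministic rules
have distortion 3 \cite{GHS20,KK22}. Randomized rules do better \cite{CRWW24}, and
have seen much recent progress (e.g., \cite{Frank26,CFHRWY26}). Those bounds
concern worst-case candidates, and do not bear on the constant studied here.

Our work builds directly on that of Cheng et al.~\cite{CDK17}. Besides the bounds
above, they proved a tight bound of $4-2\sqrt2$ for the line, and reported that
the conjecture holds for uniform metrics and when one location contains half of
the voters. We take from them the lower bound and the basic estimate in
Lemma~\ref{lem:basic}. We also use an idea from their analysis of instances with a
pairwise distortion close to 3: an election between two outlying candidates should
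be accounted for together with their two elections against a central one. Their
argument needs nearly half of the voters to be close to the central candidate; the
charging scheme developed here makes no such assumption.

In a follow-up paper, Cheng et al.~\cite{CDK18} characterized the positional rules
that have constant expected distortion with many representative candidates. Other
models in which decision makers come from the electorate include randomly selected
panels \cite{CMP24} and peer selection of committees \cite{CS25}.

\section{Preliminaries}
\label{sec:preliminaries}

It is convenient to be able to split the voters at a location. We therefore
identify the population with $[0,1]$ under Lebesgue measure, and give each
location an interval whose length is its probability. Distances between
individuals are those between their locations. The \emph{social cost} of an
individual $a$ is
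\[
c_a=\int d(a,z)\,dz ,
\]
where integrals are over the whole population unless indicated otherwise. We
assume that at least two locations have positive probability, so that all costs
are positive. Ties may be broken arbitrarily: we only require that at least half
of the voters be weakly closer to the winner $w(a,b)$ than to his opponent. The
expected distortion is
\[
\Social=\iint \frac{c_{w(a,b)}}{\min\{c_a,c_b\}}\,da\,db .
\]

We say that $a$ \emph{upsets} $b$, and write $a\to b$, if $c_a>c_b$ and at least
half of the voters $z$ satisfy $d(a,z)\le d(b,z)$. In that case, we fix a set
$S(a,b)$ of such voters of measure \emph{exactly} $\half$, called the
\emph{supporters} of the upset.\footnote{We let $S(a,b)$ depend only on the
locations of $a$ and $b$. All functions below are then measurable and take
finitely many values.} The \emph{loss} is $\ell(a,b)=c_a-c_b$ if $a\to b$, and
$\ell(a,b)=0$ otherwise. An election has distortion above 1 only if its winner
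upsets its loser, so
\begin{equation}\label{eq:loss}
\Social\le 1+2\iint\frac{\ell(a,b)}{c_b}\,da\,db .
\end{equation}

\begin{lemma}[\cite{CDK17}]\label{lem:basic}
All $a,b$ satisfy $|c_a-c_b|\le d(a,b)$ and $\ell(a,b)\le\half d(a,b)$. If
$a\to b$ and $z\in S(a,b)$, then $\half d(a,b)\le d(b,z)$.
\end{lemma}

\begin{proof}
We have $c_a-c_b=\int(d(a,z)-d(b,z))\,dz$, and the integrand is at most $d(a,b)$
in absolute value. If $a\to b$, it is non-positive on $S(a,b)$, a set of measure
$\half$. For $z\in S(a,b)$, we have $d(a,b)\le d(a,z)+d(b,z)\le2d(b,z)$.
\end{proof}

Order the population by non-decreasing cost. Let $L=[0,\half)$ be the
\emph{better half} and $U=[\half,1]$ the \emph{worse half}. Fix a median cost $m$,
so that costs are at most $m$ on $L$ and at least $m$ on $U$. For $i\in U$, write
$\tau_i=c_i-m\ge0$.

Throughout, \emph{$x,x'$ denote members of $L$, and $i,j,y$ denote members of
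$U$}. Inside an expectation or probability, they are independent and uniform on
their respective halves. When only some of the variables are random, we list those
as subscripts. Since $L$, $U$ and any set $S$ of supporters all have measure
$\half$,
\begin{equation}\label{eq:swap}
\Pr\nolimits_i[i\notin S]=\Pr\nolimits_{x'}[x'\in S].
\end{equation}
We write $u_+=\max\{u,0\}$.

\section{A Tight Bound for General Metric Spaces}
\label{sec:tight}

In this section, we show that Example~\ref{ex:lower} is asymptotically the worst
possible.

\begin{theorem}\label{thm:main}
Every instance satisfies $\Social\le\frac32$, and the constant $\frac32$ cannot be
improved.
\end{theorem}

Define the \emph{slack} of $a$ against $x\in L$ as
\[
s(x,a)=\half d(x,a)-\ell(a,x),
\]
which is non-negative by Lemma~\ref{lem:basic}. The total slack of $x$ is
\begin{equation}\label{eq:sigma}
\sigma_x\;=\;\E_i[s(x,i)]+\E_{x'}[s(x,x')]\;=\;c_x-2\int\ell(a,x)\,da
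\;\in\;[0,c_x].
\end{equation}
Let $\Sigma=\E[\sigma_x]$ be the average slack of the better half, and
$Q=\E[\ell(i,j)]$ the average loss within the worse half. The theorem follows from
a comparison of these two quantities.

\begin{lemma}\label{lem:key}
Every instance satisfies $Q\le\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Example~\ref{ex:lower} gives the lower bound. For the upper bound, split the
integral in \eqref{eq:loss} according to the half containing $b$. By
\eqref{eq:sigma}, the part with $b\in L$ contributes
$\int_L(1-\sigma_x/c_x)\,dx=\half-\half\E[\sigma_x/c_x]$. A member of $U$ can only
be upset by another member of $U$, so the part with $b\in U$ contributes
$\half\E[\ell(i,j)/c_j]$. Hence,
\begin{equation}\label{eq:master}
\Social\le\frac32-\frac12\left(\E\left[\frac{\sigma_x}{c_x}\right]
-\E\left[\frac{\ell(i,j)}{c_j}\right]\right).
\end{equation}
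Because $c_x\le m\le c_j$ and both numerators are non-negative, the expression in
parentheses is at least $(\Sigma-Q)/m$. This is non-negative by
Lemma~\ref{lem:key}.
\end{proof}

One might hope to prove Lemma~\ref{lem:key} one election at a time, by showing
that $\ell(i,j)\le s(x,i)+s(x,j)$. The next example shows why this fails, and
suggests a remedy.

\begin{example}\label{ex:far}
Place a $\frac12-\frac1n$ fraction of the voters at $x$, and spread the rest evenly
over $n$ locations at mutual distance $1$. An $\alpha$ fraction of these locations
are far (at distance $2$ from $x$), and the others are near (at distance $1$). As
$n\to\infty$, the costs of $x$, a near candidate, and a far candidate tend to
$\frac{1+\alpha}2$, $1$, and $\frac32$. In the limit, a far candidate upsets a near
one with loss $\frac12$, although each has slack only $\frac\alpha2$. On average,
the slack barely suffices: $Q=\frac{\alpha(1-\alpha)}2$ and $\Sigma=\frac\alpha2$.
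\end{example}

A near individual $j$ has slack in this example because, \emph{as a voter}, $j$
supports the far candidates against $x$. The far candidates are therefore close to
$j$, which lowers the cost of $j$ \emph{as a candidate}. We will reserve this part
of the slack for the elections between $j$ and the far candidates who created it.

The proof of Lemma~\ref{lem:key} has two steps. In Section~\ref{sec:worse}, we fix
$x$ and charge the losses within $U$ to the slacks $s(x,i)$. This leaves a deficit
only when an upset of $x$ has supporters in $L$. In Section~\ref{sec:better}, we
show that the slacks $s(x,x')$ cover the deficit.

\subsection{Charging Losses to the Worse Half}
\label{sec:worse}

Fix $x\in L$. We suppress $x$ from the notation, and write
\[
r_z=d(x,z),\qquad v_i=c_i-c_x\ge0,\qquad s_i=s(x,i),\qquad
B=\{i\in U\mid i\to x\}.
\]
For $i\in B$, let $S_i=S(i,x)$. By definition of the slack,
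\begin{equation}\label{eq:s}
s_i=\half r_i-v_i \ \text{ for } i\in B,\qquad
s_i=\half r_i \ \text{ for } i\notin B,\qquad
s_i\ge\half r_i-v_i \ \text{ for all } i\in U.
\end{equation}
We express distances through $\gamma(a,z)=r_a+r_z-d(a,z)$, which is twice the
Gromov product based at $x$. It is symmetric and non-negative, and satisfies
\begin{align}
\int\gamma(i,z)\,dz&=r_i-v_i &&\text{for all } i\in U,\label{eq:int}\\
\gamma(i,z)\ge r_i\ \text{ and }\ r_i&\le2r_z &&\text{for } i\in B,\ z\in S_i,
\label{eq:supp}\\
\gamma(i,z)&\ge\gamma(j,z)+r_i-r_j &&\text{for } i\to j,\ z\in S(i,j).
\label{eq:vote}
\end{align}
Here, \eqref{eq:supp} combines $d(i,z)\le r_z$ with Lemma~\ref{lem:basic}, and
\eqref{eq:vote} restates $d(i,z)\le d(j,z)$. From \eqref{eq:s} and \eqref{eq:int},
we obtain
\begin{equation}\label{eq:sint}
s_i=\int\bigl(\gamma(i,z)-r_i\one_{S_i}(z)\bigr)\,dz\qquad\text{for } i\in B,
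\end{equation}
and the integrand is non-negative by \eqref{eq:supp}.

The amount that $j$ \emph{reserves} for the election against $y$ is
\[
\kappa(y,j)=
\begin{cases}
\min\bigl\{\ell(y,j),\ \half(r_y-r_j)_+\bigr\}&\text{if } y\in B\text{ and }j\in S_y,\\
0&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:supp}, we always have $\kappa(y,j)\le\half r_j$. The
\emph{unreserved} slack of $j$ is
\[
t_j=s_j-\E_y[\kappa(y,j)].
\]
To compare reservations with $\gamma$, set $f_j(z)=2\kappa(z,j)$ for $z\in U$ and
$f_j(z)=0$ for $z\in L$, so that $t_j=s_j-\int f_j$. Applying \eqref{eq:supp} to
the candidate $z$ and the supporter $j$ gives
\begin{equation}\label{eq:f}
f_j(z)>0\quad\Longrightarrow\quad
r_j+f_j(z)\le r_z\le\gamma(j,z)\ \text{ and }\ f_j(z)\le\half r_z .
\end{equation}

\begin{lemma}\label{lem:t}
For all $j\in U$, we have $t_j\ge0$.
\end{lemma}

\begin{proof}
If $j\notin B$, then $\kappa(y,j)\le\half r_j=s_j$ for all $y$. If $j\in B$, then
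by \eqref{eq:f}, the integrand in the formula \eqref{eq:sint} for $s_j$ is at
least $f_j(z)$ everywhere.
\end{proof}

Let $\chi(y,i)=1$ if $y\in B$ and $i\notin S_y$, and $\chi(y,i)=0$ otherwise. The
next lemma says that each upset within $U$ is paid for by its reservation and the
unreserved slack of its two candidates, up to terms involving $\chi$. Its proof is
a case analysis, which we defer to Section~\ref{sec:pair}.

\begin{lemma}\label{lem:pair}
If $i,j\in U$ and $i\to j$, then
\[
\ell(i,j)\le\kappa(i,j)+t_i+t_j+\chi(i,j)\,\ell(i,j)
+\E_y[\chi(y,i)\,\kappa(y,j)].
\]
\end{lemma}

To collect the terms involving $\chi$, we define
\[
F_y=\tau_y+\E_j[(\tau_y-2\tau_j)_+],\qquad
\Lambda(x,x')=\E_y\bigl[F_y\cdot\one\{y\to x\text{ and }x'\in S(y,x)\}\bigr].
\]
Note that $F_y$ does not depend on $x$. We think of $\Lambda(x,x')$ as the part of
the deficit that $x$ passes on to the pair $\{x,x'\}$. The subtracted terms in the
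next two lemmas are needed only in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:worse}
For every $x\in L$,
\[
Q\le\E_i[s(x,i)]+\E_{x'}[\Lambda(x,x')]
-\half\,\E_{i,j}\bigl[(t_i+t_j-|\tau_i-\tau_j|)_+\bigr].
\]
\end{lemma}

\begin{proof}
All terms in Lemma~\ref{lem:pair} are non-negative. Therefore, for \emph{all}
$i,j\in U$,
\begin{equation}\label{eq:allpairs}
\begin{split}
\ell(i,j)\le{}&\kappa(i,j)+\min\{\ell(i,j),\,t_i+t_j\}\\
&+\chi(i,j)\,\ell(i,j)+\one\{i\to j\}\,\E_y[\chi(y,i)\,\kappa(y,j)].
\end{split}
\end{equation}
We average over $i$ and $j$. The first term averages to $\E_j[s_j-t_j]$. At most
one of $\ell(i,j)$ and $\ell(j,i)$ is non-zero, so the second term averages to at
most
\[
\half\,\E_{i,j}\bigl[\min\{|\tau_i-\tau_j|,\,t_i+t_j\}\bigr]
=\E_j[t_j]-\half\,\E_{i,j}\bigl[(t_i+t_j-|\tau_i-\tau_j|)_+\bigr].
\]
After renaming $(i,j)$ to $(y,i)$ in the third term, the last two terms average to
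\begin{equation}\label{eq:deficit}
\E_{y,i,j}\Bigl[\chi(y,i)\cdot\bigl(\ell(y,i)+\one\{i\to j\}\,\kappa(y,j)\bigr)\Bigr].
\end{equation}
We claim that
\[
\ell(y,i)+\one\{i\to j\}\,\kappa(y,j)\le\tau_y+(\tau_y-2\tau_j)_+ .
\]
If the second summand on the left is zero, this follows from
$\ell(y,i)\le\tau_y$. Otherwise, both $i$ and $y$ upset $j$, so $\tau_j<\tau_i$
and $\tau_j<\tau_y$. Each summand is then at most $\tau_y-\tau_j$, which again
gives the claim.

Thus, \eqref{eq:deficit} is at most $\E_{y,i}[\chi(y,i)F_y]$. Applying
\eqref{eq:swap} to $S_y$ for each $y\in B$ shows that this equals
$\E_{x'}[\Lambda(x,x')]$.
\end{proof}

\subsection{Charging the Deficit to the Better Half}
\label{sec:better}

For $x,x'\in L$, the slack available to the pair is
\[
\beta(x,x')=s(x,x')+s(x',x)=d(x,x')-\ell(x',x)-\ell(x,x').
\]
At most one of the two losses is non-zero, so $\beta(x,x')\ge\half d(x,x')$ by
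Lemma~\ref{lem:basic}. By \eqref{eq:sigma},
\begin{equation}\label{eq:Sigma}
\Sigma=\E[s(x,i)]+\half\,\E[\beta(x,x')].
\end{equation}
Fix $x$ and $x'$, and abbreviate $\beta=\beta(x,x')$. Let $N_y\in\{0,1,2\}$ count
how many of the following two conditions hold:
\[
\text{(a) } y\to x\text{ and }x'\in S(y,x);\qquad\qquad
\text{(b) } y\to x'\text{ and }x\in S(y,x').
\]
Then, $\Lambda(x,x')+\Lambda(x',x)=\E_y[N_yF_y]$.

\begin{lemma}\label{lem:budget}
For all $y\in U$, we have $N_y\tau_y\le\beta$.
\end{lemma}

\begin{proof}
By symmetry, assume that $c_x\le c_{x'}$. Then $\ell(x,x')=0$ and
$\ell(x',x)\le m-c_x$, so
\[
\beta\ge d(x,x')-(m-c_x).
\]
There is nothing to prove if $N_y=0$. If (a) holds, Lemma~\ref{lem:basic} gives
$c_y-c_x\le\half d(y,x)\le d(x,x')$. If (b) holds, the voter $x$ is weakly closer
to $y$ than to $x'$, so $c_y-c_x\le d(y,x)\le d(x,x')$. In either case,
$\tau_y\le d(x,x')-(m-c_x)\le\beta$, which settles $N_y=1$.

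If both conditions hold, then $c_y-c_x\le\half d(y,x)$ by (a), and
$d(y,x)\le d(x,x')$ by (b). Hence, $2\tau_y\le d(x,x')-2(m-c_x)\le\beta$.
\end{proof}

By Lemma~\ref{lem:budget}, we can write $N_y\tau_y=\beta\psi_y$ with
$\psi_y\in[0,1]$, taking $\psi_y=0$ if $\beta=0$. Let $\bar\psi=\E_y[\psi_y]$; like
$\beta$, it is a function of the pair $x,x'$.

\begin{lemma}\label{lem:better}
For all $x,x'\in L$, we have
$\Lambda(x,x')+\Lambda(x',x)\le\beta-\beta(1-\bar\psi)^2$.
\end{lemma}

\begin{proof}
Consider any $y$ with $N_y\ge1$. Then $\tau_y\le\beta$, so every $j\in U$ satisfies
$2\tau_j\ge N_j\tau_j=\beta\psi_j\ge\tau_y\psi_j$. It follows that
$(\tau_y-2\tau_j)_+\le\tau_y(1-\psi_j)$, and thus $F_y\le\tau_y(2-\bar\psi)$.
Therefore,
\[
\E_y[N_yF_y]\le\beta\bar\psi(2-\bar\psi)=\beta-\beta(1-\bar\psi)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Average Lemma~\ref{lem:worse} over $x$. Since $x$ and $x'$ are i.i.d.,
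Lemma~\ref{lem:better} gives
$\E[\Lambda(x,x')]\le\half\E[\beta]-\half\E[\beta(1-\bar\psi)^2]$. Together with
\eqref{eq:Sigma}, this yields
\begin{equation}\label{eq:remainder}
\Sigma-Q\;\ge\;\half\,\E\bigl[(t_i+t_j-|\tau_i-\tau_j|)_+\bigr]
+\half\,\E\bigl[\beta(1-\bar\psi)^2\bigr]\;\ge\;0,
\end{equation}
where the first expectation is over $x,i,j$, and the second is over $x,x'$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pair}}
\label{sec:pair}

We return to the notation of Section~\ref{sec:worse}, and fix an upset $i\to j$
within $U$. Let
\[
T=S(i,j),\qquad \Delta=(r_i-r_j)_+,\qquad
g(z)=f_j(z)\cdot\one\{z\in B\text{ and }i\in S_z\}.
\]
Since $f_j$ vanishes outside $B$, we have
$\E_y[\chi(y,i)\kappa(y,j)]=\int(f_j-g)$. The inequality to be proved is therefore
equivalent to
\begin{equation}\label{eq:goal}
\ell(i,j)\le\kappa(i,j)+\chi(i,j)\,\ell(i,j)+s_i+s_j-\int(f_i+g).
\end{equation}

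We use the majority of $i$ over $j$ through the following two bounds:
\begin{align}
\gamma(i,z)&\ge\Delta\one_T(z)&&\text{for all } z,\label{eq:weak}\\
\gamma(i,z)&\ge\Delta\one_T(z)+r_z&&\text{whenever } g(z)>0.\label{eq:strong}
\end{align}
To verify them, note that $g(z)>0$ implies $z\in B$ and $i,j\in S_z$, so that both
$\gamma(i,z)$ and $\gamma(j,z)$ are at least $r_z$ by \eqref{eq:supp}. Both bounds
are now immediate if $\Delta\one_T(z)=0$. Otherwise, $z\in T$ and
$\Delta=r_i-r_j$, and both follow from \eqref{eq:vote}.

We distinguish three cases.

\begin{enumerate}
\item Suppose that $i\notin B$. We claim that for all $z$,
\[
\gamma(i,z)\ge\Delta\one_T(z)+f_i(z)+g(z).
\]
If $g(z)>0$, this follows from \eqref{eq:strong}, because $f_i(z)$ and $g(z)$ are
each at most $\half r_z$ by \eqref{eq:f}. If $g(z)=0<f_i(z)$, then \eqref{eq:f}
gives $\gamma(i,z)\ge r_i+f_i(z)\ge\Delta+f_i(z)$. If $g(z)=f_i(z)=0$, the claim is
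\eqref{eq:weak}.

Integrating and using \eqref{eq:int}, we get
$r_i-v_i\ge\half(r_i-r_j)+\int(f_i+g)$. Hence, by \eqref{eq:s},
\[
\ell(i,j)=v_i-v_j\le\half r_i+\bigl(\half r_j-v_j\bigr)-\int(f_i+g)
\le s_i+s_j-\int(f_i+g),
\]
which implies \eqref{eq:goal}.

\item Suppose that $i\in B$, and that $j\notin S_i$ or $\kappa(i,j)=\ell(i,j)$.
Then one of the terms on the right-hand side in the statement of the lemma equals
$\ell(i,j)$. The others are non-negative by Lemma~\ref{lem:t}, so the lemma holds.

\item In the remaining case, $i\in B$, $j\in S_i$, and $\kappa(i,j)=\half\Delta$.
We claim that for all $z$,
\[
\gamma(i,z)\ge(r_i-\Delta)\one_{S_i}(z)+\Delta\one_T(z)+g(z).
\]
Observe that $r_i-\Delta=\min\{r_i,r_j\}$. If $g(z)>0$, the claim follows from
\eqref{eq:strong}, because $r_z\ge r_j+g(z)$ by \eqref{eq:f}. If $g(z)=0$ and
$z\in S_i$, the right-hand side is at most $r_i$, and \eqref{eq:supp} applies. If
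$g(z)=0$ and $z\notin S_i$, the claim is \eqref{eq:weak}.

Both $S_i$ and $T$ have measure $\half$, so integrating gives
$r_i-v_i\ge\half r_i+\int g$, that is, $s_i\ge\int g$. Lemma~\ref{lem:t} gives
$s_i\ge\int f_i$. Hence, by \eqref{eq:s},
\[
\ell(i,j)=v_i-v_j\le\half(r_i-r_j)-s_i+s_j
\le\kappa(i,j)+s_i+s_j-\int(f_i+g),
\]
which is \eqref{eq:goal}.
\end{enumerate}
This proves Lemma~\ref{lem:pair}, and with it Theorem~\ref{thm:main}. \qed

\section{The Structure of Near-Worst-Case Instances}
\label{sec:structure}

We now show that only populations resembling Example~\ref{ex:lower} can have
distortion close to $\frac32$. All constants hidden by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:stable}
Let $\eps>0$, and suppose that $\Social\ge\frac32-\eps$. Let $D=\E[d(x,i)]$ be the
average distance between the better and the worse half. Then,
\[
\E[d(x,x')]+\E\bigl[|d(x,i)-D|\bigr]+\E\bigl[|d(i,j)-D|\bigr]
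\;\le\;O(\eps^{1/5})\cdot D .
\]
\end{theorem}

\begin{corollary}\label{cor:dim}
Every instance in a $k$-dimensional normed space has
$\Social\le\frac32-2^{-O(k)}$. In $k$-dimensional Euclidean space, the supremum of
$\Social$ is at least $\frac32-\frac1{2k}$.
\end{corollary}

\begin{proof}
Suppose that $\Social\ge\frac32-\eps$ with $\eps>0$. If a set of points has all
pairwise distances in $[D/2,3D/2]$, then the open balls of radius $D/4$ around them
are disjoint and lie in a ball of radius $7D/4$. Comparing volumes, there are at
most $7^k$ such points. Among $M=7^k+1$ independent samples from $U$, some pair
therefore has a distance that differs from $D$ by more than $D/2$. By linearity of
expectation, $\E[|d(i,j)-D|]\ge D/M^2$. Theorem~\ref{thm:stable} then gives
$\eps=\Omega(M^{-10})$.

The lower bound is trivial for $k=1$. For $k\ge2$, Example~\ref{ex:lower} with
$n=k$ is realized by the origin and $k$ equiangular unit vectors in $\mathbb R^k$.
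\end{proof}

Inequality~\eqref{eq:master} immediately shows that $\Sigma-Q$ is small in a
near-worst-case instance. The main step toward Theorem~\ref{thm:stable} is to show
that $\Sigma$ itself is small; we do so in Section~\ref{sec:small}.

\begin{lemma}\label{lem:small}
If $\eps>0$ and $\Social\ge\frac32-\eps$, then $\Sigma\le O(\eps^{1/5})\cdot m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
From \eqref{eq:Sigma} and $\beta(x,x')\ge\half d(x,x')$, we get
$\E[s(x,i)]\le\Sigma$ and $\E[d(x,x')]\le4\Sigma$. Fix $x$ and $i$. We claim that
\[
\E_j\bigl[|d(i,j)-d(x,j)|\bigr]\le2s_i+2\,\E_{x'}[d(x,x')].
\]
Note that $|d(i,j)-d(x,j)|=|\gamma(i,j)-r_i|\le r_i$. If $i\notin B$, then
$r_i=2s_i$, and the claim follows. If $i\in B$, then by \eqref{eq:sint}, those $j$
in $S_i$ contribute at most $2s_i$. By \eqref{eq:swap} and \eqref{eq:supp}, the
other $j$ contribute at most $r_i\Pr_{x'}[x'\in S_i]\le2\,\E_{x'}[r_{x'}]$.

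Averaging the claim gives $\E[|d(i,j)-d(x,j)|]\le10\Sigma$, and by symmetry also
$\E[|d(i,j)-d(x',i)|]\le10\Sigma$. Thus, $\E[|d(x,j)-d(x',i)|]\le20\Sigma$. The
variables $d(x,j)$ and $d(x',i)$ are independent with mean $D$, so Jensen's
inequality gives $\E[|d(x,j)-D|]\le20\Sigma$. It follows that
$\E[|d(i,j)-D|]\le30\Sigma$. The left-hand side in the theorem is therefore at most
$54\Sigma$.

Finally, $m\le\E[c_i]=\half(D+\E[d(i,j)])\le\frac32D$ by the triangle inequality,
and Lemma~\ref{lem:small} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}
\label{sec:small}

Rescale the metric so that $m=1$; then $\sigma_x\le c_x\le1$ for all $x\in L$. We
will show that $\Sigma^5=O(\eps)$. Since $\Sigma\le1$, we may assume that
$\Sigma\ge16\eps$. Inequality~\eqref{eq:master} implies that
\begin{equation}\label{eq:three}
\E\Bigl[\sigma_x\Bigl(\frac1{c_x}-1\Bigr)\Bigr]+(\Sigma-Q)
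+\E\Bigl[\ell(i,j)\Bigl(1-\frac1{c_j}\Bigr)\Bigr]\le2\eps .
\end{equation}
All three terms are non-negative, so each is at most $2\eps$. The same then holds
for each of the two terms in the lower bound \eqref{eq:remainder} on $\Sigma-Q$.
Define
\[
\eta=16\eps/\Sigma\le1,\qquad J=\{j\in U\mid\tau_j\le\eta\},\qquad
h=\Pr[j\in J],\qquad Q_J=\E[\ell(i,j)\one_J(j)].
\]
The idea is that much of the loss within $U$ must come from upsets of $J$, while
$L\cup J$ must be a tight cluster. Since this cluster is a majority, its members
can only be upset with a small loss.

\begin{enumerate}
\item \emph{The set $J$ is large.} For $j\notin J$, we have $1-1/c_j\ge\eta/2$. The
third term of \eqref{eq:three} thus gives $Q-Q_J\le4\eps/\eta=\Sigma/4$. The second
gives $Q\ge\Sigma-2\eps\ge\frac78\Sigma$. For $j\in J$, Lemma~\ref{lem:basic} gives
$\E_i[\ell(i,j)]\le\half\E_i[d(i,j)]\le c_j\le2$, so $Q_J\le2h$. Therefore,
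\begin{equation}\label{eq:large}
Q_J\ge\Sigma/2\qquad\text{and}\qquad h\ge\Sigma/4 .
\end{equation}

\item \emph{Costs in $L$ are close to 1.} For a pair $x,x'$ with $\beta\ge4\eta$,
every $y\in J$ has $\psi_y\le2\eta/\beta\le\half$, so $1-\bar\psi\ge h/2$. The
second term of \eqref{eq:remainder} gives $\E[\beta]\le4\eta+16\eps/h^2$, and hence
$\E[d(x,x')]\le2\,\E[\beta]=O(\eps/\Sigma^2)$. Let $\nu=\E[1-c_x]$. Using
Lemma~\ref{lem:basic}, the bounds $\sigma_x\le1$ and $1-c_x\le1/c_x-1$, and the
first term of \eqref{eq:three}, we get
\[
\Sigma\nu=\E[\sigma_x(1-c_{x'})]\le\E[\sigma_x(1-c_x)]+\E[d(x,x')]
=O(\eps/\Sigma^2).
\]
Thus, $\nu=O(\eps/\Sigma^3)$.

\item \emph{The set $J$ is close to $L$.} Let $\rho=\E[d(x,j)\mid j\in J]$. Fix
$x\in L$ and $j\in J$. By \eqref{eq:s}, $s_j\ge\half r_j-\eta-(1-c_x)$. Moreover,
$\kappa(y,j)\le\half r_j$ for all $y$, and $\kappa(y,j)\le\ell(y,j)\le\eta$ for
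$y\in J$. Hence,
\[
t_j\ge\half h\,r_j-2\eta-(1-c_x).
\]
Restricting the first term of \eqref{eq:remainder} to $i,j\in J$, where
$|\tau_i-\tau_j|\le\eta$, gives $2\eps\ge\half h^2(h\rho-5\eta-2\nu)$. Therefore,
\[
\rho\le\frac1h\Bigl(\frac{4\eps}{h^2}+5\eta+2\nu\Bigr)=O(\eps/\Sigma^4).
\]

\item \emph{Upsets of $J$ have small loss.} Suppose that $i\to j$. The set
$L\cup J$ has measure $\frac{1+h}2$, so it meets $S(i,j)$ in a set of measure at
least $h/2$. By Lemma~\ref{lem:basic}, each $z$ in this set has
$d(j,z)\ge\ell(i,j)$. Consequently,
\[
h\,\ell(i,j)\le2\int_{L\cup J}d(j,z)\,dz
=\E_x[d(x,j)]+h\,\E_y[d(j,y)\mid y\in J].
\]
This also holds trivially when $i$ does not upset $j$. Averaging over $i\in U$ and
$j\in J$, and using $d(j,y)\le d(x,j)+d(x,y)$, we obtain
$Q_J\le\rho+2h\rho\le3\rho$.
\end{enumerate}

Combining \eqref{eq:large} with the last two steps gives
$\Sigma\le6\rho=O(\eps/\Sigma^4)$, as required. \qed

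\section{Discussion and Open Questions}

Together with the results of \cite{ABP15,CDK17}, Theorem~\ref{thm:main} determines
the worst-case distortion of a two-candidate majority vote in general metric spaces
under all three ways of choosing the candidates. It is 3 for adversarial
candidates, 2 for i.i.d.~candidates, and $\frac32$ for representative ones.
Theorem~\ref{thm:stable} identifies the only kind of society that approaches the
last bound: one in which a cohesive half faces a fragmented half, whose members are
about as far from each other as from their opponents.

Several quantitative questions remain. We have not tried to optimize the exponent
$\frac15$ in Theorem~\ref{thm:stable}. The two bounds of Corollary~\ref{cor:dim}
approach $\frac32$ at very different rates, and we do not know the exact value even
for the Euclidean plane.

With more than two representative candidates, it is known which positional rules
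have constant expected distortion \cite{CDK18}, and it would be interesting to find
the best constant achievable by any rule. Our argument relies on
\eqref{eq:swap}, which holds because a winning coalition and the worse half of the
population have the same size. Is there a substitute for this identity in elections
among three or more candidates?

\end{document}
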